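\documentclass{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Ramsey--Dirac conditions for spanning hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Im, Kim and Yang proved that an $n$-vertex $r$-uniform hypergraph with minimum degree $\eps n^{r-1}$ and no $r$-partite hole of size $\alpha n$ contains every spanning linear hypertree of maximum degree $\Delta$, provided that $\alpha$ is small enough in terms of the constants $r$, $\eps$ and $\Delta$.

We determine the correct dependence between these parameters and allow them to vary with $n$. For $r\geq 3$ there is $C=C(r)$ such that, if there is no $r$-partite hole of size $m$, then minimum degree $Cmn^{r-2}$ forces every spanning linear hypertree of maximum degree at most $C^{-1}\min\{n/m,\sqrt n\}$. Each of the quantities $mn^{r-2}$, $n/m$ and $\sqrt n$ is best possible up to a constant factor once $m$ and $n/m$ exceed large multiples of $\log n$ and $1$, respectively. The same degree condition forces a loose Hamilton cycle and a perfect matching, which extends the theorem of McDiarmid and Yolov to hypergraphs with the right order of magnitude. The proof replaces the regularity lemma by a hypergraph version of the Friedman--Pippenger method.
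\end{abstract}

\section{Introduction}\label{sec:intro}
By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in an $n$-vertex graph. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} showed that slightly more forces every spanning tree of maximum degree at most $cn/\log n$. The graphs showing that $n/2$ is needed have two large sets with no edge between them. Ramsey--Dirac theory, which goes back to Balogh, Molla and Sharifzadeh~\cite{BMS}, asks how much of the degree condition can be saved by forbidding such empty parts. For Hamilton cycles this was settled by McDiarmid and Yolov~\cite{MY}. Their theorem implies that minimum degree $2m$ is enough if any two disjoint $m$-sets are joined by an edge. For bounded degree spanning trees, Han, Hu, Ping, Wang, Wang and Yang~\cite{HHPWWY} proved that minimum degree $\eps n$ is enough if $m/n$ is a sufficiently small constant. At the other end of the range, Johannsen, Krivelevich and Samotij~\cite{JKS} embedded all spanning trees of maximum degree $\Delta$ when $m\le c\sqrt n/\Delta$ and small sets expand.

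Han, Im, Kim and Yang~\cite{HIKY} brought these questions to $r$-uniform hypergraphs, or \emph{$r$-graphs}. We call an $r$-graph $G$ \emph{$m$-joined} if, for any $r$ disjoint sets of $m$ vertices, some edge meets all of them. This follows from the bound $\alpha^*(G)<m$ on the $r$-partite hole number used in~\cite{HIKY}, where the sets may overlap. We write $\delta_1(G)$ for the minimum vertex degree. A \emph{(linear) hypertree} is obtained from one vertex by repeatedly adding an edge with exactly one old vertex. A \emph{loose Hamilton cycle} is a cyclic sequence of edges covering all vertices, in which consecutive edges share one vertex and other edges are disjoint.

The main theorem of~\cite{HIKY} gives, for all $r,\Delta,\eps$, a constant $\alpha>0$ such that $\delta_1(G)\geq\eps n^{r-1}$ and $\alpha^*(G)<\alpha n$ force every spanning hypertree of maximum degree $\Delta$. Loose Hamilton cycles and perfect matchings are obtained there under the same assumptions. The proof for trees and cycles uses the weak hypergraph regularity lemma and gives no explicit $\alpha$. We prove that a linear relation suffices, as in the McDiarmid--Yolov theorem, and that it does so at every density.

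\begin{theorem}\label{thm:main}
For every $r\geq3$ there is $C=C(r)$ such that the following holds for all positive integers $m$ and $n$. If $G$ is an $m$-joined $n$-vertex $r$-graph with $\delta_1(G)\geq Cmn^{r-2}$, then $G$ contains every $n$-vertex hypertree $T$ with
\[\Delta(T)\leq \frac1C\min\Big\{\frac nm,\sqrt n\Big\}.\]
For $r=2$ the same is true with $\sqrt{n/\log n}$ in place of $\sqrt n$.
\end{theorem}

\begin{theorem}\label{thm:cycle}
For every $r\geq2$ there is $C=C(r)$ such that every $m$-joined $n$-vertex $r$-graph $G$ with $\delta_1(G)\geq Cmn^{r-2}$ has a loose Hamilton cycle if $(r-1)\mid n$, and a perfect matching if $r\mid n$.
\end{theorem}

In the notation of~\cite{HIKY}, we may thus take $\alpha=c_r\min\{\eps,1/\Delta\}$, where $\eps$ may tend to zero and $\Delta$ may be as large as $c_r\sqrt n$ (for $r\ge3$). The next proposition shows that none of the three bounds in Theorem~\ref{thm:main} can be improved.

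\begin{prop}\label{prop:sharp}
For every $r\geq2$ there is $K$ such that, whenever $K\leq m\leq n/K$, there are $m$-joined $n$-vertex $r$-graphs $G_1,G_2,G_3$ as follows. In (ii) and (iii) we assume $(r-1)\mid(n-1)$.
\begin{enumerate}[label=(\roman*)]
\item $\delta_1(G_1)\geq mn^{r-2}/K$, and $G_1$ has no spanning subgraph with all degrees in $\{1,2\}$.
\item If $r\geq3$, then $\delta_1(G_2)\geq (n/m)^{1/3}mn^{r-2}/K$, and $G_2$ misses an $n$-vertex hypertree of maximum degree at most $Kn/m$.
\item If $m\geq K\log n$, then $\delta_1(G_3)\geq n^{r-1}/K$, and $G_3$ misses an $n$-vertex hypertree of maximum degree at most $K\sqrt n$.
\end{enumerate}
\end{prop}

So for $r\geq3$, $m\geq K\log n$ and large $n/m$, Theorem~\ref{thm:main} is optimal up to the value of $C$. We do not determine the best $C$, nor the largest admissible $\Delta(T)$ when $m=o(\log n)$ or $r=2$.

\subsection{Randomly perturbed hypergraphs}
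Universality for bounded degree trees in randomly perturbed dense graphs was proved in~\cite{BHKMPP} and extended to hypergraphs in~\cite{HIKY}. Joos and Kim~\cite{JK} treated a single tree of unbounded degree in graphs. Theorem~\ref{thm:main} gives universality for hypertrees of growing degree in sparse hosts.

\begin{cor}
For $r\geq3$ there is $C'$ such that the following holds for $2\leq L\leq\sqrt n/C'$. If $G$ is an $n$-vertex $r$-graph with $\delta_1(G)\geq n^{r-1}/L$ and $p\geq C'(L/n)^{r-1}\log L$, then with high probability $G\cup G^{(r)}(n,p)$ contains all $n$-vertex hypertrees of maximum degree at most $L$.
\end{cor}
\begin{proof}
Put $m=\lfloor n/(CL)\rfloor$. The random $r$-graph fails to be $m$-joined with probability at most $(en/m)^{rm}e^{-pm^r}\leq(en/m)^{-rm}=o(1)$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}
The degree condition lets us find small dense structures greedily, but only $O(m)$ of them. So we must embed all but $O(m)$ vertices using little more than the absence of holes, and then absorb the rest.

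For the first task we adapt the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{HaxTree}, including the rollback idea that is attributed to Johannsen and developed in~\cite{Mont,DKN}. Its usual proof needs submodularity of neighbourhoods, which is not available for hypergraphs. Instead, we keep a small \emph{reserve}, inside which any $m$ vertices can be given new edges by Haxell's matching theorem~\cite{HaxMatch}. After each step we choose a new reserve. It fails fewer than $m$ vertices, and these receive private edges from the old one. Private edges play a similar role in the routing algorithms of~\cite{Agg,DN}.

A reserve for degree $D$ has size $O(Dm)$, so large degrees must be dealt with while there is still room. We therefore peel leaf-edges off $T$ evenly and embed them last. If the peeling gets stuck, then what remains consists mostly of long bare paths. These are embedded in batches, each of which has its own small random set for making connections.

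For the second task we distinguish, following Krivelevich~\cite{Kriv}, between trees with many leaves and trees with long bare paths. In both cases we combine grid absorbers like those of~\cite{HIKY} with Montgomery's template~\cite{Mont}. The absorbing structure is unable to take fewer than $m$ exceptional vertices, which must be covered separately. Covering them by leaves is the only step that needs $\Delta(T)=O(\sqrt n)$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basics}
Fix $r\geq2$ and integers $r\ll K_0\ll K_1\ll\dots\ll K_6\ll C$, each sufficiently large in terms of the earlier ones. Until the end of Section~\ref{sec:absorbers}, $G$ is an $m$-joined $r$-graph on an $n$-set $V$ with $\delta_1(G)\geq Cmn^{r-2}$. In particular $n\geq Cm$. Put
\[\lambda=\min\{\lfloor n/(K_5m)\rfloor,K_0m\},\qquad b=\lceil m/\lambda\rceil,\qquad w=2K_1m,\qquad \kappa=3rK_0,\]
and let $\theta=\min\{m,n/m\}^{1/2}$ if $r\geq3$ and $\theta=1$ if $r=2$. Call $m$ \emph{large} if $m\geq n^{2/3}$, and \emph{small} otherwise. We have $K_0\leq\lambda\leq K_0m$. Moreover, $b\leq3K_5m^2/n$ if $m$ is large, and $\lambda\geq100\log_2(2m)$ if $m$ is small.

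We write $S+v$ for $S\cup\{v\}$. A \emph{tail} of $v$ is an $(r-1)$-set $f$ such that $f+v$ is an edge. It \emph{crosses} disjoint sets $U_1,\dots,U_{r-1}$ if it meets each of them. If all $|U_i|\geq m$, then fewer than $m$ vertices outside $\bigcup U_i$ have no crossing tail. For $d:V\to\mathbb Z_{\geq0}$, a \emph{$d$-system} for $X\subseteq V$ is a family of pairwise disjoint sets consisting of $d(x)$ tails of each $x\in X$.

All paths are loose. A path of length $t\geq1$ from $x$ to $y$ has $t$ edges, with $x$ only in the first and $y$ only in the last. Its other $(r-1)t-1$ vertices are \emph{internal}. A single vertex is a path of length zero. Apart from standard concentration inequalities, we quote two results.

\begin{lemma}[Haxell~\cite{HaxMatch}]\label{lem:haxell}
Let $\mathcal F_1,\dots,\mathcal F_t$ be families of $(r-1)$-sets. Suppose that for each nonempty $I\subseteq[t]$, every set meeting all members of $\bigcup_{i\in I}\mathcal F_i$ has more than $(2r-3)(|I|-1)$ elements. Then there are pairwise disjoint sets $f_i\in\mathcal F_i$, $i\in[t]$.
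\end{lemma}

\begin{lemma}[Montgomery~\cite{Mont}]\label{lem:template}
Let $k$ be sufficiently large and let $X,Y$ be disjoint sets with $k\leq|X|\leq2k$ and $|Y|=2k$. There is a bipartite graph of maximum degree at most $100$ with parts $[3k]$ and $X\cup Y$ which, for every $k$-set $X'\subseteq X$, has a perfect matching between $[3k]$ and $X'\cup Y$.
\end{lemma}

We call this graph a \emph{template}. The lemma is stated in~\cite{Mont} for $|X|=2k$, and the other cases follow by deleting vertices.

\begin{lemma}\label{lem:exceptional}
Let $D,t\geq1$ be integers and let $U_1,\dots,U_{r-1}$ be disjoint sets of at least $10rtDm$ vertices each. There is a set $Z$ with $|Z|<m$ such that every $X\subseteq V\setminus Z$ with $|X|\leq tm$ has a $D$-system of crossing tails that avoid $Z$.
\end{lemma}
\begin{proof}
Call $Z$ \emph{blocked} if there is a set $B$ with $|B|\leq2rD|Z|$ such that every crossing tail of every $z\in Z$ meets $B\cup Z$. No blocked set has size between $m$ and $(t+1)m$, because $Z$ and the sets $U_i\setminus(B\cup Z)$ would be disjoint sets of size at least $m$ with no edge meeting them all.

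Let $Z$ be a largest blocked set of size less than $m$, possibly empty. Let $X'\subseteq V\setminus Z$ with $1\leq|X'|\leq tm$. Then $Z\cup X'$ is not blocked. Hence more than $2rD|X'|$ vertices are needed to meet all crossing tails of vertices of $X'$ that avoid $Z$. Now apply Lemma~\ref{lem:haxell} with $D$ families for each $x\in X$.
\end{proof}

\subsection{Rich sets}
Let $R\subseteq V$. An $r$-set is \emph{$k$-rich in $R$} if it is an edge. A nonempty set $S$ with $|S|<r$ is \emph{$k$-rich in $R$} if $S+u$ is $k$-rich in $R$ for at least $k$ vertices $u\in R\setminus S$. These vertices $u$ are the \emph{options} of $S$. We identify a vertex $v$ with $\{v\}$.

\begin{lemma}\label{lem:reservoir}
There is a set $R$ with $|R|\leq n/100$ such that every vertex is $K_6m$-rich in $R$, with at least $\theta K_6m$ options.
\end{lemma}
\begin{proof}
Let $k=\lceil C^{1/3}m\rceil$ and $v\in V$. Start with all tails of $v$. While some $(r-2)$-set lies in between $1$ and $k-1$ of them, delete those tails. At least $Cmn^{r-2}/2$ tails survive, and $S+v$ is $k$-rich in $V$ for every subset $S$ of a surviving tail. The surviving tails cover at least $\theta k$ vertices. This is clear for $r=2$, and for $r\geq3$ they cover at least $n(Cm/2n)^{1/(r-1)}\geq\sqrt{Cmn/2}\geq\theta k$ vertices.

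Fix $\lceil\theta k\rceil\leq k^2$ options of $v$ and, recursively, $k$ options of each set of size less than $r$ so obtained. This \emph{choice tree} involves at most $k^{2r}$ sets and at most $k^{2r}$ vertices. Put each vertex into $R$ independently with probability $1/200$. Say that $v$ fails if some set in its choice tree has less than a $1/400$ fraction of its fixed options in $R$. By Chernoff's bound this has probability at most $k^{2r}e^{-k/1600}$. Add to $R$ all vertices of the choice trees of failing vertices. Now every vertex is as required, and $\mathbb E|R|\leq n/200+nk^{4r}e^{-k/1600}\leq n/100$.
\end{proof}

Fix such a set $R$. From now on, \emph{rich} means $K_6m$-rich in $R$. During our constructions some vertices of $R$ are declared \emph{used}, and the others are \emph{fresh}. Before the last stages of the embedding, at most $K_5m$ vertices of $R$ will be used. So the following facts are available.
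\begin{enumerate}[label=\textbf{R\arabic*}]
\item\label{R1} Every rich set of size less than $r$ has at least $K_6m/2$ fresh options, and every vertex has at least $\theta K_6m/2$. Thus every rich set extends to an edge by fresh vertices.
\item\label{R2} Any two vertices are joined by a path of length three with fresh internal vertices.
\end{enumerate}
For \ref{R2}, choose $m$ fresh tails at each of the two vertices, all disjoint and avoiding both vertices, and pick one vertex from each tail. Some edge meets the two resulting $m$-sets and $r-2$ further fresh $m$-sets.

When $m$ is large, a \emph{relay} is a set of at most $m/4$ vertices in which every vertex of $G$ is $K_3b$-rich.

\begin{lemma}\label{lem:relay}
If $m$ is large, $R'\subseteq R$ and $|R\setminus R'|\leq K_5m$, then $R'$ contains $\lceil n/m\rceil$ disjoint relays.
\end{lemma}
\begin{proof}
Assign each vertex of $R'$ to one of $\lceil n/m\rceil$ parts at random. A part has expected size at most $m/100$. A rich set of size less than $r$ has in expectation at least $K_6m^2/(4n)\geq\max\{2K_3b,n^{1/3}\}$ options in it. By Chernoff's bound and a union bound, all parts can be made to have size at most $m/4$ and to contain $K_3b$ options of each such set.
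\end{proof}

\subsection{Hypertrees}
Let $T$ be a rooted hypertree with at most $n$ vertices, $N\geq n/(r-1)-3$ edges and maximum degree $\Delta\leq n/(Cm)$. The \emph{top} of an edge is its vertex nearest to the root. The other vertices of the edge are \emph{children} of the top, which is their \emph{parent}, and the edge is their \emph{parent edge}. A \emph{leaf-edge} is an edge none of whose children is a top. A path is \emph{descending} if it enters each edge through its top, and \emph{bare} if no other edge meets its internal vertices. A set $Q$ \emph{anchors} an edge if it contains its top, or if the edge is a leaf-edge and $Q$ contains the parent of its top.

\begin{lemma}\label{lem:bare}
Let $T'\subseteq T$ be a subtree that contains the root and has at least $N/4$ non-leaf edges. Suppose that $Q\subseteq V(T')$ anchors all leaf-edges of $T'$ and $|Q|\leq2K_4m$. Then $T'$ has at least $N/(5\lambda)$ vertex-disjoint descending bare paths of length $\lambda$ that avoid $Q$ and contain no leaf-edge of $T'$.
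\end{lemma}
\begin{proof}
Let $T_Q$ be the union of the paths from the root to the vertices of $Q$. Every edge $e$ of $T'$ outside $T_Q$ is anchored by $Q$. Indeed, take a leaf-edge at or below $e$. The vertex anchoring it is not a child in $e$ or a descendant of one, so it anchors $e$ too. In particular $e(T_Q)\geq N/4-\Delta|Q|$.

By adding the root paths one at a time, split $T_Q$ into at most $|Q|$ descending paths. Let $Q'$ consist of $Q$ and the first vertices of these paths. An edge of $T_Q$ containing $v\in Q'$ is the first edge of a path, the parent edge of $v$, or the successor of that parent edge on its path. Deleting these at most $5|Q|$ edges leaves at most $6|Q|$ vertex-disjoint descending paths. They avoid $Q$, contain no leaf-edge and are bare in $T_Q$. They are also bare in $T'$, because the parent of an internal vertex lies on the same path, so $Q$ anchors no edge whose top is an internal vertex. From them we can cut at least
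\[\frac{N/4-(\Delta+5)|Q|}{\lambda+1}-6|Q|\geq\frac N{5\lambda}\]
vertex-disjoint paths of length $\lambda$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $E_0$ be a set of at most $N/10$ edges, anchored by a set $Q_0$ of at most $K_4m$ vertices. There are edges $e_1,\dots,e_k$ and vertex-disjoint paths $L_1,\dots,L_q$ of length $\lambda$, none using an edge of $E_0$, such that:
\begin{enumerate}[label=\textbf{T\arabic*}]
\item\label{T1} for each $i$, $e_i$ is a leaf-edge of $T-\{e_1,\dots,e_{i-1}\}$, and no vertex is the top of more than $\lceil i/(K_1m)\rceil$ of $e_1,\dots,e_i$;
\item\label{T2} the $L_j$ are descending bare paths of $T-\{e_1,\dots,e_k\}$, and $k+q\lambda\geq N/5$.
\end{enumerate}
Here a leaf-edge is deleted together with its children.
\end{lemma}
\begin{proof}
Take a longest sequence of edges outside $E_0$ that satisfies \ref{T1} and has $k\leq\lceil N/5\rceil$. If equality holds, put $q=0$. Otherwise let $T'=T-\{e_1,\dots,e_k\}$. Let $Q$ consist of the vertices of $T'$ that lie in $Q_0$ or are the top of $\lceil(k+1)/(K_1m)\rceil$ of the $e_i$. Then $|Q|\leq2K_4m$. By maximality, every leaf-edge of $T'$ lies in $E_0$ or has its top in $Q$. So $Q$ anchors all of them, and $T'$ has at least $N-N/5-N/10-\Delta|Q|\geq N/4$ non-leaf edges. Lemma~\ref{lem:bare} gives the paths, and they contain no edge anchored by $Q_0$.
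\end{proof}

Given such a decomposition, the $e_i$ and the edges of the $L_j$ are the \emph{late} edges. The children in the $e_i$ and the internal vertices of the $L_j$ are the \emph{late} vertices. Everything else is \emph{early}. Early edges contain only early vertices. The number $\nu$ of late vertices satisfies
\begin{equation}\label{eq:nu}
\nu=(r-1)k+q((r-1)\lambda-1)\geq n/6.
\end{equation}

\subsection{Extendability}
Let $D\geq1$ and $d:V\to\{0,\dots,D\}$. A set $U$ is a \emph{reserve} for $d$ if it contains a $d$-system for every $X\subseteq V$ with $|X|\leq m$. A pair $(\Phi,d)$ is \emph{$D$-extendable} if $d=D$ on $\Phi$ and $\Phi$ contains a reserve for $d$ of size at most $K_0Dm$. We call $\Phi$ the \emph{pool}. Its vertices outside a chosen such reserve are \emph{spare}.

\begin{lemma}\label{lem:renew}
\begin{enumerate}[label=(\roman*)]
\item For every set $U$ of $10r^2Dm$ vertices there is a set $Z$ with $|Z|<m$ such that $U\setminus Z$ is a reserve for $D\one_{V\setminus Z}$.
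\item Suppose that $d\le D$, that $d=D$ on $\Phi$, and that $U\subseteq\Phi$ is a reserve for $d$ with $|\Phi\setminus U|\geq K_0Dm$. Then $(\Phi,d)$ is $D$-extendable. Moreover, every $x\notin\Phi$ with $d(x)\geq1$ has a tail $f\subseteq\Phi$ such that $(\Phi\setminus f,d-\one_x)$ is $D$-extendable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:exceptional} with $t=1$. For (ii), choose $U'\subseteq\Phi\setminus U$ of size $10r^2Dm$ and let $Z$ be given by (i) for $U'$. As $|Z+x|\leq m$, there is a $d$-system for $Z+x$ in $U$. Let $f$ be a tail of $x$ in this system. Let $U''$ be the union of $U'$ and all members of the system other than $f$. Then $|U''|\leq K_0Dm$. Also $U''$ is a reserve for $d-\one_x$: the vertices of $Z$ use their own tails, and all other vertices are served inside $U'$. The first assertion is proved in the same way, without $x$ and $f$.
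\end{proof}

Consequently, if $(\Phi,d)$ is $D$-extendable and $|\Phi|\geq2K_0Dm$, we can do each of the following and keep an extendable pair.
\begin{enumerate}[label=\textbf{E\arabic*}]
\item\label{E1} \emph{Extend} at a vertex $x\notin\Phi$ with $d(x)\geq1$, as in Lemma~\ref{lem:renew}(ii).
\item\label{E2} \emph{Shrink} $D$ to any $1\le D'\leq D$, replacing $d$ by $\min\{d,D'\}$.
\item\label{E3} \emph{Roll back}: return disjoint tails $f_i$ of vertices $x_i$ to the pool and add $\sum_i\one_{x_i}$ to $d$, provided that the new $d$ is at most $D$ and equals $D$ on the new pool.
\item\label{E4} Delete spare vertices from the pool, or add vertices with $d=D$ to it.
\end{enumerate}
For \ref{E3}, note that the old reserve together with the $f_i$ is a reserve for the new $d$.

Call a path \emph{affordable} if, after deleting its vertices from the pool, we can keep the pair $D$-extendable by lowering $d$ only on the path, and by at most one at each vertex.

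\begin{lemma}\label{lem:join}
Let $(\Phi,d)$ be $D$-extendable with $D\geq2$ and $|\Phi|\geq3K_0Dm$. Let $A,B$ be disjoint sets outside $\Phi$, each of size at least $j\geq1$, on which $d\geq2$. Put $h=\max\{0,\lceil\log_2(m/j)\rceil\}$. Then there is an affordable path of length $2h+1$ from $A$ to $B$ with internal vertices in $\Phi$.
\end{lemma}
\begin{proof}
We may assume that $|A|=|B|=\min\{j,m\}$. Extend twice at each vertex of $A\cup B$, pick one vertex from each new tail, and repeat with the picked vertices, for $h$ rounds in total. This takes at most $8m$ extensions and ends with at least $m$ picked vertices on each side. Some edge meets these two sets and $r-2$ disjoint $m$-sets of spare vertices. It completes a path of length $2h+1$. Delete its $r-2$ spare vertices from the pool and roll back all edges not on the path.
\end{proof}

\begin{lemma}\label{lem:link}
Let $(\Phi,d)$ be $D$-extendable with $D\geq2$ and $|\Phi|\geq\kappa Dm$. Let $x,y\notin\Phi$ be distinct vertices with $d(x),d(y)\geq1$. If $m$ is small, let $S=\emptyset$. If $m$ is large, let $S$ be a set disjoint from $\Phi\cup\{x,y\}$ such that $d=D$ on $S$ and every vertex is $2rb$-rich in $S$. Then for every integer $t$ with $\lambda/10\leq t\leq\lambda$ there is an affordable path of length $t$ from $x$ to $y$ whose internal vertices lie in $\Phi\cup S$, at most $2r$ of them in $S$.
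\end{lemma}
\begin{proof}
Let $j=1$ if $m$ is small and $j=b$ if $m$ is large, and put $h=\lceil\log_2(m/j)\rceil$. In both cases $2h+3\leq\lambda/10$. By repeated extension, grow a path of length $t-2h-3$ from $x$ to some vertex $x'$. Next find $j$ tails of $x'$ and $j$ tails of $y$, all disjoint. For small $m$ we do this by extension, and for large $m$ greedily in $S$. Pick one vertex from each tail, apply Lemma~\ref{lem:join} to the two resulting $j$-sets, and keep only the two tails that the path meets.
\end{proof}

\section{A proof of the main theorem}\label{sec:main}
We first state three lemmas. The first, proved in Section~\ref{sec:almost}, embeds the late part of $T$ with only $O(m)$ vertices to spare.

\begin{lemma}\label{lem:complete}
Fix a decomposition of $T$ as in Lemma~\ref{lem:split}. Let $\varphi$ be an injective map to $V$ from a set of early vertices that includes all early vertices of late edges. Let $\Phi$ and $R'\subseteq R$ be disjoint sets outside its image, with $|R\setminus R'|\leq K_5m$ and $|\Phi|+|R'|\geq\nu+K_1m$. Suppose that $(\Phi,d)$ is $(\Delta+2)$-extendable, that $d=\Delta+2$ on $R'$, and that $d(\varphi(v))$ is always at least the number of late edges containing $v$. Then the late vertices can be mapped injectively into $\Phi\cup R'$ so that all late edges are mapped to edges.
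\end{lemma}

The other two provide absorbing structures and are proved in Section~\ref{sec:absorbers}.

\begin{lemma}\label{lem:leafabs}
Let $P\subseteq V\setminus R$ with $|P|=K_3m$, and suppose that at most $m$ vertices of $R$ are used. There are a set $A$ of $(r-1)|P|-w$ fresh vertices and a set $Z$ with $|Z|<m$ such that the following holds. For every $w$-set $W$ disjoint from $P\cup A\cup Z$, the set $P\cup A\cup W$ has a perfect matching in which each edge has exactly one vertex in $P$.
\end{lemma}

\begin{lemma}\label{lem:pathabs}
Let $X\subseteq R$ with $K_3m\leq|X|\leq2K_3m$. There are lengths $t_i\leq404r$, $i\in[3K_3m]$, with the following property. Suppose that at most $K_4m$ vertices of $R$ are used, including $X$, and that $x_i,y_i$ are $6K_3m$ distinct vertices outside $R$. Then there is a set $A$ of at most $K_4m$ fresh vertices such that, for every $X'\subseteq X$ of size $K_3m$, there are vertex-disjoint paths of lengths $t_i$ from $x_i$ to $y_i$ whose internal vertices are exactly $A\cup X'$.
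\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Root $T$ anywhere. The \emph{capacity} $c(g)$ of a non-root vertex $g$ is the largest $c$ such that $g$ is the top of $c$ edges, each containing a child of $g$ that is the top of at least $c$ leaf-edges. Call $g$ a \emph{hub} if $c(g)\geq1$. We are in Case~1 if $T$ has at least $K_4m$ hubs or at least $N/2$ leaf-edges, and in Case~2 otherwise.

In each case we will choose a set $Z^*\subseteq V$ with $|Z^*|<m$ (empty in Case~1) and a decomposition from Lemma~\ref{lem:split}. The embedding $\varphi$ then starts in the same way. Lemma~\ref{lem:renew}(i), applied inside $V\setminus(R\cup Z^*)$, gives a set $Z_0$ with $|Z_0|<m$ such that
\[\Phi=V\setminus(R\cup Z^*\cup Z_0),\qquad d=(\Delta+2)\one_{V\setminus Z_0}\]
form a $(\Delta+2)$-extendable pair. Vertices of $Z_0\cup Z^*$ are declared used. Early vertices are embedded from the root downwards, mostly by two \emph{standard moves}. The root, or the lower end of a path that is left for later, is mapped to a spare vertex. An early edge whose top is already embedded is embedded by extending at its top. By \eqref{eq:nu}, the pool keeps at least $n/7$ vertices during this stage. If $\varphi(v)\notin Z_0$, then $d(\varphi(v))$ stays at least $\Delta+2$ minus the number of embedded edges with top $v$. So the standard moves are always possible, and the conditions on $d$ in Lemma~\ref{lem:complete} will hold.

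\medskip\noindent\textbf{Case 1.}
Let $\tau=1+\log m/\log(2\theta)$. We claim that
\begin{equation}\label{eq:tau}
\Delta(m+\Delta\tau)\leq12n/C.
\end{equation}
For $r=2$ this holds because $\tau\leq2\log n$. Let $r\geq3$. If $n/m\geq\sqrt m$, then $\theta\geq m^{1/4}$ and $\tau\leq5$. Otherwise $\Delta<\sqrt m$ and $\tau\leq3\sqrt m$. In both cases $\Delta\tau\leq5(m+\Delta)$, which gives \eqref{eq:tau}.

\smallskip\noindent\emph{Choosing hubs.}
The children of a non-root vertex $g$ are the tops of at most $2r\Delta c(g)$ leaf-edges. Indeed, at most $c(g)$ edges with top $g$ contain a child that is the top of more than $c(g)$ leaf-edges. Hence, if there are at least $N/2$ leaf-edges, the total capacity is at least $(N/2-r\Delta^2)/(2r\Delta)\geq n/(8r^2\Delta)$.

Number the children in each edge, and colour each hub by its number and the parity of its depth. There are fewer than $2r$ colours. By \eqref{eq:tau}, some colour class has at least $(K_3+1)m$ members or total capacity at least $(K_3+2)m+2\Delta\tau$. Order this class by increasing depth. Let $\Gamma_1$ be the shortest initial segment of capacity at least $K_3m$. Let $\Gamma_2$ be the shortest following segment that has $m$ members or capacity at least $2m+\Delta\tau$.

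Choose a set $P_T$ of $K_3m$ children of hubs in $\Gamma_1$, each the top of a leaf-edge, and \emph{postpone} one such leaf-edge for each. For $g\in\Gamma_2$ fix $c(g)$ \emph{special} edges with top $g$, a special child in each, and $c(g)$ special leaf-edges at each special child. Let $E_0$ consist of the postponed edges, the special edges and leaf-edges, and the parent edges of the hubs in $\Gamma_2$. By \eqref{eq:tau}, $|E_0|\leq K_3m+3\Delta(2m+2\Delta\tau)\leq N/10$. It is anchored by $P_T$, $\Gamma_2$ and the parents of the hubs in $\Gamma_2$. Apply Lemma~\ref{lem:split}.

By the colouring and the ordering, the parent edges of the hubs in $\Gamma_2$ are distinct and not special, and none of them lies on a path from the root to $P_T$. First embed, by standard moves, the early vertices and edges of the paths from the root to $P_T$. Apply Lemma~\ref{lem:leafabs} to $P=\varphi(P_T)$ to get $A$ and $Z$, and declare $A\cup Z$ used.

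\smallskip\noindent\emph{Preparing to cover $Z$.}
We say that $z\in Z$ is \emph{served} once we have postponed a special leaf-edge for it, with top embedded at a vertex $o_z$, and set aside two tails $f_z\ni z$ and $f'_z$ of $o_z$. The sets $f_z\setminus\{z\}$ and $f'_z$ will consist of fresh vertices, which are then declared used.

Continue with standard moves, skipping postponed edges, with one exception. Suppose that we reach the parent edge of some $g\in\Gamma_2$, with top embedded at $u$, while the set $Z'$ of unserved vertices is nonempty. Choose $\min\{c(g),|Z'|\}$ vertices of $Z'$ to \emph{attempt}. By \ref{R1} there is a set $Y$ of $\lceil2\theta m\rceil$ fresh options of $u$, and each attempted $z$ has a set $O_z$ of $m$ fresh options outside $Y$. Also give each attempted $z$ its own $r-2$ sets of $m$ spare vertices. These can all be chosen disjoint, since they need at most $r\Delta m$ vertices. For each $z$, fewer than $m$ vertices of $Y$ lack a tail crossing $O_z$ and the $r-2$ sets of $z$. So some $y\in Y$ has such a tail for all but less than a $1/(2\theta)$ fraction of the attempted $z$. For each successful $z$, let $o_z$ be the vertex of this tail in $O_z$.

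Map $g$ to $y$. For each distinct vertex $o$ among the $o_z$, keep one of the tails through $o$ and use it to embed a special edge of $g$, mapping the special child to $o$. The kept tails are disjoint and number at most $c(g)$. Embed the parent edge of $g$ by extending the rich set $\{u,y\}$ with fresh vertices. Each $o$ equals $o_z$ for at most $c(g)$ vertices $z$, so each successful $z$ can be given its own special leaf-edge at $o_z$. Both $\{z,o_z\}$ and $o_z$ are rich, so \ref{R1} provides $f_z$ and $f'_z$. Thus the successful vertices are served. Altogether these steps use at most $3rm$ vertices of $R$.

In the end all of $Z$ is served. Otherwise every hub in $\Gamma_2$ has served a vertex, so $|\Gamma_2|<m$ and $\Gamma_2$ has capacity at least $2m+\Delta\tau$. A hub that attempts $c(g)$ vertices serves at least half of them, so such hubs have total capacity less than $2m$. Any other hub divides $|Z'|$ by more than $2\theta$, so there are at most $\tau$ of those, each of capacity at most $\Delta$. This is a contradiction.

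\smallskip\noindent\emph{Finishing.}
Let $R'$ be the set of fresh vertices. There are $\nu+(r-1)(|P|+|Z|)$ vertices outside the image of $\varphi$. Those not in $\Phi\cup R'$ lie in $A\cup Z\cup Z_0$ or in one of the sets $f_z\setminus\{z\}$ and $f'_z$. Hence $|\Phi|+|R'|\geq\nu+w-rm\geq\nu+K_1m$, and Lemma~\ref{lem:complete} embeds the late part.

For each $z\in Z$, embed its postponed leaf-edge using $f_z$ if $z$ lies neither in the image so far nor in $A$, and using $f'_z$ otherwise. Exactly $w$ vertices now lie outside the image and $A$, and none of them is in $Z$. Lemma~\ref{lem:leafabs} embeds the leaf-edges postponed at $P_T$.

\medskip\noindent\textbf{Case 2.}
The hubs and the root anchor all leaf-edges. So Lemma~\ref{lem:bare} gives at least $N/(5\lambda)\geq K_5m/(10r)$ vertex-disjoint descending bare paths of length $\lambda$. Put
\[b^*=\lceil K_2m/\lambda\rceil\leq K_2b,\qquad\sigma=b^*((r-1)\lambda-1),\]
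so that $K_2m/2\leq\sigma\leq2rK_2m$. Choose $U^*\subseteq R$ of size $30r^2m$ and let $Z^*$ be given by Lemma~\ref{lem:renew}(i) with $D=3$. If $m$ is large, let $S\subseteq R\setminus(U^*\cup Z^*)$ be a relay, and otherwise let $S=\emptyset$. Choose $X\subseteq R\setminus Z^*$ that contains $(U^*\setminus Z^*)\cup S$ and has size $K_3m+\sigma-w$. Declare $X$ used.

Inside distinct bare paths choose \emph{absorbing segments} of the lengths $t_i$ given by Lemma~\ref{lem:pathabs}, a segment of length six for each $z\in Z^*$, and $b^*$ \emph{final segments} of length $\lambda$. These have at most $K_4m$ edges in total. Apply Lemma~\ref{lem:split} with these edges as $E_0$ and their tops as $Q_0$.

Embed the early part by standard moves, leaving out the edges and internal vertices of all segments. For each $z\in Z^*$, use \ref{R2} twice to embed its segment through $z$. Then obtain $A$ from Lemma~\ref{lem:pathabs} for the ends of the absorbing segments, and declare it used. Let $R'$ be the set of fresh vertices. There are $\nu+|A|+K_3m+\sigma=\nu+|A\cup X|+w$ vertices outside the image, and those not in $\Phi\cup R'$ lie in $A\cup X\cup Z_0$. So Lemma~\ref{lem:complete} applies. After it, the set $W$ of vertices outside the image and $A\cup X$ has size $w$ and avoids $Z^*$.

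It remains to embed the final segments so that their internal vertices cover $W$ and otherwise lie in $X$. This leaves exactly $K_3m$ vertices of $X$, and Lemma~\ref{lem:pathabs} then completes the embedding. We work with the $3$-extendable pair $(X\setminus S,3\cdot\one_{V\setminus Z^*})$. We will keep at most $\sigma$ vertices from its pool, so Lemmas~\ref{lem:join} and~\ref{lem:link} remain applicable.

Regard the vertices of $W$ as paths of length zero, and call a path \emph{short} if its length is at most $\lambda/10$. While the number $j$ of short paths exceeds $\max\{1,m/\lambda\}$, pick one end of each, split these ends into two sets of size at least $j/3$, and use Lemma~\ref{lem:join} to merge two of the paths. This is possible because an end of a current path has been used in at most one merge, and so has $d\geq2$. The connecting path has length at most
\[3+2\max\{0,\log_2(3m/j)\}\leq3+2\log_2(3\lambda)\leq\lambda/10.\]
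Thus no path ever has length more than $3\lambda/10$. Since $j$ decreases with each merge, the total length is at most $3w+2\sum_{j\leq3m}\log_2(3m/j)\leq3w+9m\leq4w$. At the end there are at most $40w/\lambda+\max\{1,m/\lambda\}\leq b^*$ paths.

Assign these paths to distinct final segments. Use Lemma~\ref{lem:link} twice to insert each path between the ends of its segment: once with length $\lceil\lambda/10\rceil$, and once with the length that makes the total $\lambda$. Link the ends of the other final segments directly. These at most $2K_2b$ links use at most $4rK_2b$ vertices of $S$. So, for large $m$, every vertex stays $2rb$-rich in the rest of $S$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
By taking the constant larger, we may assume that the bound on $\Delta(T)$ in Theorem~\ref{thm:main} allows $\Delta(T)=2$. Delete three consecutive edges and their internal vertices from the loose $n$-vertex cycle. This leaves a path $T$ with $n/(r-1)-3$ edges, which we root at one end. Follow Case~2, adding the last edge of $T$ to $E_0$, so that both ends of $T$ are embedded by standard moves. Just before applying Lemma~\ref{lem:pathabs}, join their images by \ref{R2}. All vertex counts are then as before, and we obtain a loose Hamilton cycle.

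Now let $r\mid n$. Remove the vertices of at most $r-2$ disjoint edges so that $n'\equiv1\pmod{r-1}$ vertices remain. This lowers the degrees by at most $r^2n^{r-2}$, and $n'=r+r(r-1)j$ for some $j$. Build a hypertree from one red edge by repeating the following step $j$ times: attach an edge at a vertex of degree one, and attach a red edge at each of its $r-1$ new vertices. This hypertree has $n'$ vertices and maximum degree two, and its red edges form a perfect matching. Theorem~\ref{thm:main} embeds it.
\end{proof}

\section{Finding almost spanning hypertrees}\label{sec:almost}
\begin{proof}[Proof of Lemma~\ref{lem:complete}]
For $0\leq i\leq k$ put $D_i=\min\{\lceil i/(K_1m)\rceil,\Delta\}+2$. By \ref{T1}, no vertex is the top of more than $D_i-2$ of $e_1,\dots,e_i$. Also
\begin{equation}\label{eq:room}
\kappa D_im\leq i+3\kappa m\leq i+(K_1-1)m.
\end{equation}
As $|\Phi|\geq n/7$ by \eqref{eq:nu}, we may shrink $D$ to $D_k$. A vertex lies on at most one $L_j$, so $d(\varphi(v))$ is still at least the number of late edges containing $v$.

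\smallskip\noindent\textbf{Embedding the paths.}
Suppose first that $m$ is large. Take disjoint relays $R_1,\dots,R_{\lceil n/m\rceil}$ in $R'$ by Lemma~\ref{lem:relay}. Note that $q/b\leq q\lambda/m\leq n/m$. We embed $L_q,\dots,L_1$ in this order. Before embedding $L_j$, add to the pool all vertices of $R'$ that lie neither in the image nor in $R_1\cup\dots\cup R_{\lceil j/b\rceil}$. The vertices held back number at most $\lceil j/b\rceil m/4\leq(j\lambda+m)/4$. Hence
\[|\Phi|\geq(r-1)k+j((r-1)\lambda-1)+K_1m-\frac{j\lambda+m}4\geq k+(K_1-1)m\geq\kappa D_km.\]
Embed $L_j$ by Lemma~\ref{lem:link}, with $S$ the part of $R_{\lceil j/b\rceil}$ outside the image. This is allowed because each relay serves at most $b$ paths and so loses at most $2rb$ vertices. At the end, add the rest of $R'$ to the pool.

If $m$ is small, add all of $R'$ to the pool at once and apply Lemma~\ref{lem:link} to each $L_j$ with $S=\emptyset$. In both cases the paths are affordable. So afterwards $d(\varphi(v))$ is at least the number of edges $e_i$ with top $v$, for every embedded $v$.

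\smallskip\noindent\textbf{Embedding $e_k,\dots,e_1$.}
Before embedding $e_i$, we maintain the following: the pair is $D_i$-extendable, $|\Phi|\geq(r-1)i+K_1m$, and $d(\varphi(v))$ is at least the number of edges among $e_1,\dots,e_i$ with top $v$. By \ref{T1}, the top of $e_i$ is already embedded. Extend at its image, and then shrink $D$ to $D_{i-1}$. Both operations are possible by \eqref{eq:room}. The conditions now hold for $i-1$, because no vertex is the top of more than $D_{i-1}$ of the remaining edges.
\end{proof}

\section{Finding absorbers}\label{sec:absorbers}
Put $s=r-1$. Both constructions use the following step, which is modelled on the absorbers in~\cite{HIKY}. Suppose that we have at most $r$ rich sets of size less than $r$, called \emph{rows}. Choose $m$ fresh options for each row, all distinct. If there are fewer than $r$ rows, add further $m$-sets to make $r$ disjoint sets in total. Some edge meets all of these sets. We call it a \emph{column}, and we add to each row the option that the column contains. The added vertices are \emph{cells}. The enlarged rows are again rich, so they are edges once they have $r$ vertices.

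\subsection{Absorbing with paths}
\begin{proof}[Proof of Lemma~\ref{lem:pathabs}]
We first build an \emph{absorber} for any $s$-set $\{v_0,\dots,v_{s-1}\}$ of used vertices. This is a fresh path of length $4s-3$ such that its vertices, together with $v_0,\dots,v_{s-1}$, form a path of length $4s-2$ with the same ends.

Start rows $0,1,\dots,s$ with the vertices $v_0,\dots,v_{s-1},v_0$, and build $s$ columns. For $j\in[s]$, let $c_{2j-2}$ and $c_{2j-1}$ be the cells of column $j$ in rows $j-1$ and $j$. The columns join $c_{2j-2}$ to $c_{2j-1}$. Row $j$ joins $c_{2j-1}$ to $c_{2j}$ for $1\leq j<s$, while rows $s$ and $0$ together join $c_{2s-1}$ to $c_0$ through $v_0$. So the columns and the rows give the two perfect matchings of the cycle $c_0c_1\dots c_{2s-1}$. Using \ref{R2}, join $c_i$ to $c_{2s-i}$ by a path of length three for each $1\leq i<s$. This is the zigzag pattern of the absorbers in~\cite{Mont}. With the columns, these paths form a path that visits $c_0,c_1,c_{2s-1},c_{2s-2},c_2,\dots,c_s$. With the rows, they form a path that visits $c_0,c_{2s-1},c_1,c_2,c_{2s-2},\dots,c_s$. These are the two required paths.

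Now let $k=K_3m$ and fix a template for $X$ and a $2k$-set $Y$. Let $d_i$ be the degree of $i\in[3k]$ in it, and put $t_i=4+4sd_i$. Given the $x_i$ and $y_i$, realise $Y$ by fresh vertices and choose a fresh $(r-2)$-set $J_i$ for each $i$. For each template edge $ix$ build an absorber for $J_i+x$. Using \ref{R2}, string the $d_i$ absorbers of $i$ into a path from $x_i$ to $y_i$, of length $3(d_i+1)+(4s-3)d_i=t_i-1$. Let $A$ consist of $Y$, the sets $J_i$ and the internal vertices of these paths. Given $X'$, take a perfect matching between $[3k]$ and $X'\cup Y$ in the template. For each of its edges $ix$, absorb $J_i+x$ into the $i$th path.
\end{proof}

\subsection{Absorbing with leaves}
Here the set $P$ is given to us, and only its own vertices are known to lie in many edges that meet $P$. We make up for this in three steps.

\begin{proof}[Proof of Lemma~\ref{lem:leafabs}]
Call the vertices of $P$ \emph{centres}. Call a set \emph{tileable} if it has a perfect matching in which each edge contains exactly one centre. A centre is \emph{fresh} until we use it. Let $k=2rK_2m$. Until the last paragraph we use at most $K_3m/2$ vertices of $P\cup R$, so many fresh centres are always available.

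A \emph{grid} has $s$ rows, each started from a centre, and $s$ columns, each consisting of $s$ cells and a fresh centre. At each step, all but fewer than $m$ of the fresh centres can be used for the next column.

\begin{claim}\label{cl:switch}
For any two used centres $p,p^*$ there is a set $S$ of at most $4r^2$ fresh vertices such that $S+p$ and $S+p^*$ are tileable.
\end{claim}
\begin{proof}
Take fresh centres $p_2,\dots,p_s$. Build two grids at the same time, with disjoint cells and with rows started from $p,p_2,\dots,p_s$ and from $p^*,p_2,\dots,p_s$. For their $j$th columns use a common centre $p'_j$, which exists because each grid rules out fewer than $m$ choices. Let $S$ consist of all cells and the centres $p_2,\dots,p_s,p'_1,\dots,p'_s$. The rows of the first grid and the columns of the second tile $S+p$. The other rows and columns tile $S+p^*$.
\end{proof}

Call such a set a \emph{switcher} for $p,p^*$. A \emph{shifter} for a vertex $y\in R$ is a set $S\not\ni y$ of at most $10r^3$ vertices such that $S+y$ is tileable and $S+o$ is tileable for at least $K_6m/2$ vertices $o\in R\setminus S$. These vertices $o$ are its \emph{substitutes}.

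\begin{claim}\label{cl:shift}
Among any $m$ used vertices of $R$, one has a shifter consisting of fresh vertices.
\end{claim}
\begin{proof}
Build a grid from fresh centres $p_1,\dots,p_s$, with column centres $p'_1,\dots,p'_s$. For the last column, however, use the $m$ given vertices in place of the options of the first row, and leave that row one vertex short. Let $y$ be the given vertex in the last column. Take a switcher $S_i$ for each pair $p_i,p'_i$. Let $S$ consist of the cells other than $y$, all $p_i$ and $p'_i$, and all $S_i$. The columns and the sets $S_i+p_i$ tile $S+y$. If $o\notin S$ is an option of the first row, then the rows, with the first completed by $o$, and the sets $S_i+p'_i$ tile $S+o$.
\end{proof}

\begin{claim}\label{cl:absorb}
Let $p$ be a used centre and let $y_1,\dots,y_s$ be used vertices with used shifters $S_1,\dots,S_s$, all disjoint. By adding at most $10r^2$ fresh vertices to $\bigcup S_i$ we can obtain a set $B$ such that $B$ and $B\cup\{p,y_1,\dots,y_s\}$ are tileable.
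\end{claim}
\begin{proof}
As $G$ is $m$-joined, there is an edge $\{p',o_1,\dots,o_s\}$ in which $p'$ is a fresh centre and $o_i$ is a fresh substitute of $S_i$. Let $B$ consist of this edge, the $S_i$ and a switcher $S_0$ for $p,p'$. The sets $S_i+o_i$ and $S_0+p'$ tile $B$. The edge, the sets $S_i+y_i$ and $S_0+p$ tile the larger set.
\end{proof}

Choose $3rk+m$ centres with disjoint fresh tails. By repeated use of Claim~\ref{cl:shift}, give all but fewer than $m$ vertices of these tails $100$ shifters each, all disjoint. Call these vertices \emph{mobile}. At least $3rk$ of the tails consist of mobile vertices. Let $P_1$ be the set of centres of $K_2m$ such tails.

Choose disjoint sets $X,Y,J_1,\dots,J_{3k}$ of mobile vertices with
\[|X|=k+sK_2m-w,\qquad|Y|=2k,\qquad|J_i|=r-2,\]
such that $X$ contains the tails chosen for $P_1$. Apart from these tails, $X$ contains disjoint sets $U_2,\dots,U_s$ of size $K_2m$. Take a template for $X$ and $Y$, and a fresh centre $p_i$ for each $i\in[3k]$. For each template edge $ix$, apply Claim~\ref{cl:absorb} to $p_i$ and $J_i+x$, using each shifter at most once, to get a set $B_{ix}$. Let $A_0$ be the union of $Y$, the sets $J_i+p_i$ and the sets $B_{ix}$. By the property of the template, $A_0\cup X'$ is tileable for every $k$-set $X'\subseteq X$.

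Give every centre outside $A_0\cup P_1$ its own fresh tail, and let $A$ be the union of these tails, $X$ and $A_0\setminus P$. Let $Z$ be given by Lemma~\ref{lem:exceptional} for the sets $P_1,U_2,\dots,U_s$, with $D=1$ and $t=2K_1$. Let $W$ be a $w$-set disjoint from $P\cup A\cup Z$. Cover $W$ by disjoint edges whose tails cross $P_1,U_2,\dots,U_s$, and cover the remaining centres of $P_1$ with their chosen tails. This uses $w(s-1)+(K_2m-w)s=sK_2m-w$ vertices of $X$ and so leaves exactly $k$. Hence $P\cup A\cup W$ is tileable, which also shows that $|A|=s|P|-w$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:sharp}}
Throughout, $K$ is sufficiently large in terms of $r$.

\smallskip\noindent\textbf{(i)} Take disjoint sets $A,B$ with $|B|=\lfloor m/3\rfloor$ and $|A|=2|B|+1<m$. The edges of $G_1$ are the $r$-sets that avoid $A$, and those with exactly one vertex in $A$ and at least one in $B$. Every $m$-set has a vertex outside $A$, so $G_1$ is $m$-joined. The degree bound is immediate. Covering $A$ needs $2|B|+1$ edges that meet $B$, which forces a vertex of degree at least three.

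\smallskip\noindent\textbf{(ii)} As in the example in~\cite{KSS}, the obstruction is the lack of a small dominating set. Put $\ell=n/m$, $a=r2^{r+2}$ and $a'=16ae^{17}$. Choose $\lceil am\log\ell\rceil$ random sets, called \emph{lines}, each containing each vertex independently with probability $1/m$. A line meets each of $r$ given disjoint $m$-sets with probability at least $2^{-r}$. So, with probability at least $1-(e\ell)^{rm}\ell^{-4rm}$, any $r$ disjoint $m$-sets are met by a common line.

Let $S$ be a set of size $\lfloor m/a'\rfloor$. A line meets $S$ with probability at most $1/a'$. Hence at least $t=\lceil(m\log\ell)/8\rceil$ lines meet $S$ with probability at most $(16ea/a')^t\leq\ell^{-2m}$. If fewer do, then each vertex outside $S$ independently avoids all of them with probability at least $\ell^{-1/4}$. By Chernoff's bound, at least $n\ell^{-1/4}/4$ vertices avoid them, except with probability at most $\exp(-m\ell^{3/4}/16)\leq\ell^{-2m}$. There are at most $(e\ell)^m$ choices of $S$, so we can fix lines for which all these conclusions hold.

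Take a set $B$ of size $\lceil n\ell^{-1/3}\rceil$. The edges of $G_2$ are the $r$-subsets of lines and the $r$-sets with at least two vertices in $B$. Then $G_2$ is $m$-joined and, as $r\geq3$, we have $\delta_1(G_2)\geq\binom{|B|-1}2\binom{n-|B|}{r-3}\geq\ell^{-2/3}n^{r-1}/K$.

Let $T$ be obtained from a path with $\lfloor m/a'\rfloor$ vertices of degree two by distributing all other edges evenly as leaf-edges at these vertices. Then $\Delta(T)\leq K\ell$. Suppose that $G_2$ contains $T$, and let $S$ be the image of these vertices, so that $S$ meets every edge of the copy. A hypertree has no cycles, so fewer than $|B|$ of its edges have two vertices in $B$. Hence all but $r|B|<n\ell^{-1/4}/4$ vertices lie on a line meeting $S$. This is a contradiction.

\smallskip\noindent\textbf{(iii)} Suppose first that $n$ is even, and split the vertices into pairs. Between any two pairs insert one of the two perfect matchings, independently at random. In the resulting graph $H$, paired vertices are nonadjacent and have no common neighbour. Let the edges of $G_3$ be the $r$-cliques of $H$. Each neighbourhood in $H$ induces a copy of the random graph $G(n/2-1,1/2)$. So with high probability $\delta_1(G_3)\geq c_rn^{r-1}$ for some $c_r>0$.

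Let $m'=\lfloor K\log n\rfloor-1$ and take a prime $q$ between $m'/(4r)$ and $m'/(2r)$. Any $r$ disjoint $m'$-sets have subsets of size $q$ whose union contains no pair. Identify each subset with $\mathbb Z_q$. The $q^2$ transversals $(x+iy)_{i\in[r]}$ pairwise share at most one vertex, so they are cliques independently. None of them is a clique with probability at most $(1-2^{-r^2})^{q^2}=o(n^{-rm'})$. Thus $G_3$ is $m'$-joined with high probability. For odd $n$, carry out this construction on $n-1$ vertices and add to $H$ a nonadjacent twin of one vertex. Then $G_3$ is $(m'+1)$-joined.

In either case no vertex of $H$ is within distance two of all others. So $G_3$ contains no spanning hypertree of radius two. Such a hypertree with maximum degree at most $K\sqrt n$ is obtained by giving the root $\lceil\sqrt n\rceil$ edges and distributing the other edges evenly among its children. \qed

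\end{document}
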